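\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Schr\"odinger operators with slowly varying matrix potentials.
The exact threshold of the absolutely continuous spectrum.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact energy is found above which a matrix Schr\"odinger operator must
have absolutely continuous spectrum of full multiplicity, given the asymptotic
range of the potential and the exponential rate of growth of its Fourier
transform at the origin. No decay is assumed. For a bounded potential with a
square integrable derivative of any order, this energy is the upper limit of
the largest eigenvalue of the potential. Examples show that the threshold
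cannot be lowered.
\end{abstract}

\textbf{1. Introduction.} This paper gives an optimal form of the generalized
$L^2$-conjecture for the operator
\begin{equation}
H\psi=-\psi''+v(x)\psi,\qquad x\ge0,\qquad \psi'(0)=0, \label{H}
\end{equation}
in $L^2(\mathbb R_+,\mathbb C^n)$. Throughout, $v$ is a Hermitian $n\times n$
matrix which satisfies the Birman condition
\begin{equation}
\sup_{x\ge0}\int_x^{x+1}\|v(t)\|\,dt<\infty . \label{bir}
\end{equation}
Let $h(\lambda)d\lambda$ be the absolutely continuous (a.c.) component of the
matrix spectral measure of $H$, and let
$\Sigma_n=\{\lambda:\det h(\lambda)>0\}$. This is the essential support of the
a.c. spectrum of multiplicity $n$. Relations between sets of energies are
understood up to sets of measure zero.

Deift and Killip \cite{dk} proved that $\Sigma_1=[0,\infty)$ for scalar
$v\in L^2$. Molchanov, Novitskii and Vainberg \cite{mnv} obtained the same
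conclusion when, for some $p$,
\begin{equation}
J_p(v)=\int\big(\|v^{(p-1)}\|^2+\|v\|^{p+1}\big)dx<\infty \label{jp}
\end{equation}
(for $p=0$ this is read as $v\in L^1$). The main theorem of Molchanov and
Vainberg \cite{mv} states that (\ref{jp}) implies $\Sigma_n=[0,\infty)$ for
matrix potentials. The second term in (\ref{jp}) forces $v$ to decay. In the
scalar case this requirement has been relaxed in several situations. Christ and
Kiselev \cite{ck} treated potentials which tend to zero and have a derivative
of some order in $L^1+L^q$, $q<2$. Killip \cite{k} treated $v\in L^3$ whose
Fourier transform is square integrable on an interval. Denisov \cite{d1} proved
that $\Sigma_1=[\limsup v,\infty)$ if $v$ is bounded and $v'\in L^2$, which
answers in part a question raised in \cite{mnv}; see \cite{d2}, \cite{ll} for
lattice analogues. We know of no such result for higher derivatives in $L^2$,
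even for $n=1$, and of no result which identifies the weakest admissible
condition of slow variation.

The answer is expressed through three numbers $\tau,a,b$. Extend $v$ by zero to
$x<0$, let $\widehat v$ be its Fourier transform in the sense of distributions,
and put
\begin{equation}
E_\delta(v)=\Big(\int_{|\xi|>\delta}\frac{|\widehat v(\xi)|^2}{1+\xi^2}\,d\xi
\Big)^{1/2},\qquad
\tau=\tau(v)=\limsup_{\delta\to0}\,\delta\ln\big(1+E_\delta(v)\big). \label{tau}
\end{equation}
Here $E_\delta=\infty$ if $\widehat v$ is not a function on $|\xi|>\delta$. Let
\[
v_{av}(x)=\int_{-1}^1(1-|t|)v(x+t)\,dt .
\]
Denote by $a$ the lower limit of the smallest eigenvalue of $v_{av}(x)$ as
$x\to\infty$, and by $b$ the upper limit of the largest one. Finally, put
\[
S(\lambda,\rho)=2\int_0^\infty(\lambda-\rho\cosh t)_+^{1/2}\,dt,
\qquad\lambda>\rho\ge0,
\]
\begin{equation}
\lambda_*=\inf\Big\{\lambda>b:\
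S\Big(\lambda-\frac{a+b}2,\frac{b-a}2\Big)>\tau\Big\}. \label{star}
\end{equation}
If $\rho>0$, then $S$ increases strictly and continuously from $0$ to $\infty$
as a function of $\lambda$, while $S(\lambda,0)=\infty$. We prove (Theorem
\ref{main}) that
\begin{equation}
[\lambda_*,\infty)\subset\Sigma_n\subset[b,\infty)
\qquad\text{whenever }\tau<\infty , \label{res}
\end{equation}
and (Theorem \ref{sharp}) that this cannot be improved. There are three cases.

If $\tau=0$, then $\Sigma_n=[b,\infty)$. Condition (\ref{jp}) gives
$a=b=\tau=0$, so the theorem of \cite{mv} is included. So is every bounded $v$
with $v^{(p)}\in L^2$ for some $p$: the second term in (\ref{jp}) can be
replaced by boundedness of $v$.

If $v$ tends to zero, or to any constant matrix, then $\Sigma_n=[b,\infty)$ for
every finite $\tau$. In other words, it is enough that
\[
\int e^{-A/|\xi|}\,\frac{|\widehat v(\xi)|^2}{1+\xi^2}\,d\xi<\infty
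\qquad\text{for some }A.
\]
No faster growth of $E_\delta$ is admissible: for any $g(\delta)\to\infty$
there is a decaying potential with $E_\delta\le e^{g(\delta)/\delta}$ and no
a.c. spectrum.

If $a<b$ and $0<\tau<\infty$, then $\lambda_*>b$. For all such $a,b,\tau$ there
is a potential whose spectrum is purely singular below $\lambda_*$. Thus the
transition from the a.c. to the singular spectrum can occur exactly at
$\lambda_*$.

For $n>1$ we do not describe the a.c. components of multiplicity less than $n$;
the examples show that they may be absent. The statement of \cite{k}, which is
local in frequency, is not contained in (\ref{res}).

The proof of (\ref{res}) has two steps. First, a trace formula reduces the
problem to solving the Riccati equation with an error in $L^2$. It follows the
ideas of localization in energy \cite{k}, comparison with a WKB solution
\cite{d1}, \cite{d2}, and semicontinuity of the entropy \cite{ks}. The second
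step is the main new one. We extend the potential almost analytically (in the
spirit of \cite{dyn}) to complex $x$ and solve the Riccati equation exactly
along vertical rays, where it is stable. This produces the exponent $S$, which
is the classical exponent of the narrow gaps of a slowly oscillating periodic
potential \cite{dy}, \cite{wk}. The examples are obtained by sliding such a gap
along the energy axis, a device due to Last \cite{l} (see also \cite{ll}). The
point here is to do it on an interval of nearly minimal length.

Section 2 contains preliminary facts and the second inclusion in (\ref{res}).
The two steps are carried out in Sections 3 and 4, and the blocks for the
examples are built in Section 5. The main theorems are stated and proved in
Section 6.

\medskip
\textbf{2. Spectral measure. Transfer matrix.} For a matrix $A$, we write
$\|A\|$ for the operator norm, $|A|$ for the Hilbert--Schmidt norm,
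$\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$. Scalars are identified with multiples
of $I$. The Fourier transform is unitary in $L^2$, and $\|\cdot\|_2$ is the
$L^2$ norm in $x$.

Under condition (\ref{bir}), $H$ is bounded from below and is in the limit
point case at infinity. We use the following facts of Weyl's theory \cite{hs},
\cite{cg}. Let $\Psi_N$ be the matrix solution of
\begin{equation}
-\Psi''+v\Psi=z\Psi,\qquad \Psi(N)=I,\quad\Psi'(N)=iI . \label{psi}
\end{equation}
For $\Im z>0$ the matrices $F_N(z)=-\Psi_N(0)\Psi_N'(0)^{-1}$ lie in the Weyl
discs and converge, as $N\to\infty$, to the Weyl function $F(z)$ of $H$. The
spectral measure $\mu$ is the measure in the Herglotz representation of $F$,
and $h(\lambda)=\pi^{-1}\Im F(\lambda+i0)$ a.e. If $u(x,\lambda)$ is the matrix
solution with $u(0)=I$, $u'(0)=0$, then
\begin{equation}
\|\varphi\|_2^2=\int(\mu(d\lambda)\varphi^\sharp,\varphi^\sharp),\qquad
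\varphi^\sharp(\lambda)=\int_0^\infty u^*(x,\lambda)\varphi(x)\,dx . \label{par}
\end{equation}
The same is true for the Dirichlet problem, with the Weyl function $-F^{-1}$
and the solution with $u(0)=0$, $u'(0)=I$. The density of the Dirichlet
spectral measure is therefore also positive definite a.e. on $\Sigma_n$.

Let $T(x_1,x_2;\lambda)$ be the matrix which maps the Cauchy data
$(\psi,\psi')$ at $x_1$ to the Cauchy data at $x_2$. The next lemma is a matrix
version of an estimate of Last and Simon \cite{ls}.

\begin{lemma}
\label{LS} For any bounded interval $\Delta$ there is a measurable function
$\beta$, positive a.e. on $\Sigma_n\cap\Delta$, such that
\[
\int_{\Sigma_n\cap\Delta}\|T(x_1,x_2;\lambda)\|\,\beta(\lambda)\,d\lambda\le1
\qquad\text{for all }x_1,x_2\ge0 .
\]
\end{lemma}

\textbf{Proof.} By (\ref{bir}) and the integral equation for $u$, if $l$ is
small, then
\[
u(t)=u(x)+(t-x)u'(x)+O(l)\big(|u(x)|+l|u'(x)|\big),\qquad x\le t\le x+2l,
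\]
uniformly in $x\ge0$ and $\lambda\in\Delta$. Hence, for a fixed small $l$,
\[
|u(x)|+|u'(x)|\le C\Big|\int_x^{x+l}u\,dt\Big|
+C\Big|\int_{x+l}^{x+2l}u\,dt\Big| .
\]
Apply (\ref{par}) to the indicators of these two intervals multiplied by basis
vectors. We get $\int_\Delta(|u(x)|^2+|u'(x)|^2)\beta_1\,d\lambda\le C$, where
$\beta_1$ is the smallest eigenvalue of $h$. The Dirichlet solution obeys the
same bound with a function $\beta_2$, positive a.e. on $\Sigma_n$. Thus
$\int_\Delta\|T(0,x;\lambda)\|^2\beta\,d\lambda\le1$ for
$\beta=c\min(\beta_1,\beta_2)$ and small $c>0$. Conservation of the Wronskian
gives $\|T^{-1}\|=\|T\|$, so that
$\|T(x_1,x_2)\|\le\|T(0,x_1)\|\,\|T(0,x_2)\|$. It remains to use the
Cauchy--Schwarz inequality. \eop

Fix a real even Schwartz function $\chi$ such that $\int\chi(x)e^{-i\xi x}dx$
equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $v_1=\chi*v$. By
(\ref{bir}), $v_1$ and all its derivatives are bounded, and they decrease
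rapidly as $x\to-\infty$.

\begin{lemma}
\label{split} Let $E_\delta(v)<\infty$ for all $\delta>0$. Then
$v=v_1+\sigma'$, where $\sigma\in L^2\cap L^\infty$ is Hermitian and locally
absolutely continuous. Moreover, $v_1'\to0$ and $v_1-v_{av}\to0$ as
$x\to\infty$.
\end{lemma}

\textbf{Proof.} Let $\sigma$ be the convolution of $v$ with the bounded,
rapidly decreasing function $1_{\{x>0\}}-\int_{-\infty}^x\chi$. Then
$\sigma'=v-v_1$ and $\sigma$ is bounded. The symbol of this convolution
vanishes on $[-1,1]$ and is $O(1/|\xi|)$, so $\|\sigma\|_2\le CE_1(v)$.

Put $\chi_\delta(x)=\delta\chi(\delta x)$. Then
$\|(\chi_\delta*v_1)'\|_\infty\le C\delta$. The Fourier transform of
$v_1-\chi_\delta*v_1$ belongs to $L^2$ and has compact support, so the
derivative of this function tends to zero. Since $\delta$ is arbitrary,
$v_1'\to0$. The last assertion now follows from
\[
\int_{-1}^1(1-|t|)\sigma'(x+t)\,dt
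=\int_{-1}^1\operatorname{sign}(t)\,\sigma(x+t)\,dt\to0 .
\]
\eop

\begin{lemma}
\label{upper} If $E_\delta(v)<\infty$ for all $\delta>0$, then
$\Sigma_n\subset[b,\infty)$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{split} there are points $x_j\to\infty$ such that
$v_1(x_j+t)\to B$ locally uniformly in $t$, where $B$ is a constant matrix with
largest eigenvalue $b$. In the variables $\psi$ and $y=\psi'-\sigma\psi$ the
equation $H\psi=\lambda\psi$ becomes
\[
\psi'=\sigma\psi+y,\qquad y'=(v_1-\lambda-\sigma^2)\psi-\sigma y .
\]
For fixed $l$, the coefficients on $[x_j,x_j+l]$ converge in $L^1$ to those of
the equation with the potential $B$. The change of variables and its inverse
are bounded. Hence
\[
\liminf_{j\to\infty}\|T(x_j,x_j+l;\lambda)\|\ge c\cosh(l\sqrt{b-\lambda}),
\qquad\lambda<b,
\]
with $c>0$ independent of $l$. Let $\Delta\subset(-\infty,b)$ be a bounded
interval. Lemma \ref{LS} and Fatou's lemma give
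$\int_{\Sigma_n\cap\Delta}\cosh(l\sqrt{b-\lambda})\,\beta\,d\lambda\le1/c$.
Letting $l\to\infty$, we see that $\Sigma_n\cap\Delta$ has measure zero. \eop

\textbf{3. Riccati equation. Local trace formula.} Let $D$ be the closed disc
with the diameter $[\lambda_1,\lambda_2]\subset\mathbb R$. A matrix $m(x,z)$,
$x\ge0$, $z\in D$, locally absolutely continuous in $x$, will be called an
\textit{approximate Weyl function} for the potential $v$ if $m$ and the
residual
\[
r=m'+m^2+z-v
\]
are continuous in $(x,z)$ and analytic in $z$ inside $D$, and
\begin{equation}
\sup_{x,z}\|m\|<\infty,\qquad \Im m\ge c_0>0,\qquad
\sup_{z\in D}\|r(\cdot,z)\|_2<\infty . \label{aw}
\end{equation}

\begin{theorem}
\label{trace} If $v$ has an approximate Weyl function in $D$, then $\ln\det h$
is locally integrable on $(\lambda_1,\lambda_2)$.
\end{theorem}

\textbf{Proof.} Let $0\le x\le N$, $z\in D$ and $\Im z\ge0$. The constants
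below do not depend on $x,z,N$. The solution of (\ref{psi}) satisfies
\[
\Im(\Psi^*\Psi')(x)=I+\Im z\int_x^N\Psi^*\Psi\,dt>0 .
\]
So $\Psi$ and $\Psi'$ are invertible, and $M=\Psi'\Psi^{-1}$ obeys
$M'=v-z-M^2$, $\Im M>0$, $M(N)=iI$. The Herglotz function $F_N=-M(0)^{-1}$ is
continuous up to the real axis. Its measure is $h_N\,d\lambda$ with
$h_N=\pi^{-1}\Im F_N$. Since $F_N\to F$, these measures converge to $\mu$ on
continuous compactly supported functions.

Put $\widetilde m(x,z)=m(x,\bar z)^*$ and $\widetilde r(x,z)=r(x,\bar z)^*$.
Then $\widetilde r=\widetilde m'+\widetilde m^2+z-v$ and
$\Gamma:=-\Im\widetilde m\ge c_0$. Therefore the matrices
\[
R=(M-\widetilde m)^{-1},\qquad G=(m-\widetilde m)^{-1}
\]
have norms at most $1/c_0$. The Riccati equations give
\[
R'=I+\widetilde mR+R\widetilde m+R\widetilde rR,\qquad
G'=I+\widetilde mG+G\widetilde m+G(\widetilde r-r)G .
\]
Thus $X=G-R$ is bounded, and
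\begin{equation}
X'=\widetilde mX+X\widetilde m+f,\qquad |f|\le C(|r|+|\widetilde r|).
\label{X}
\end{equation}
The derivative of $\Gamma$ can be written in two ways:
\begin{equation}
\Gamma'-\Im z+\Im\widetilde r
=-\widetilde m^*\Gamma-\Gamma\widetilde m
=-\widetilde m\Gamma-\Gamma\widetilde m^* . \label{Gam}
\end{equation}
Differentiate $Q=\tr(\Gamma X\Gamma X^*)$, using the first form for the left
factor $\Gamma$ and the second form for the right one. All terms with
$\widetilde m$ and $\widetilde m^*$ cancel, and we obtain
\begin{align*}
Q'&=\tr\big[(\Im z-\Im\widetilde r)(X\Gamma X^*+X^*\Gamma X)\big]
+2\Re\tr(\Gamma f\Gamma X^*)\\
&\ge2c_0\Im z\,|X|^2-C(|r|+|\widetilde r|)|X| .
\end{align*}
The boundedness of $X$ was used in the last step. Since $0\le Q\le C$,
integration over $(0,N)$ gives $\Im z\,\|X\|_2^2\le C+C\|X\|_2$, and hence
$\|X\|_2\le C/\Im z$. Consequently, the function
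\[
\Phi(z)=\int_0^N\tr(X\widetilde r)\,dx,
\]
which is analytic in the upper half of $D$ and continuous up to its boundary,
satisfies
\begin{equation}
|\Phi(z)|\le C/\Im z . \label{Phi}
\end{equation}

Now let $z=\lambda$ be real. Then $\widetilde m=m^*$ and $G=(2i\Gamma)^{-1}$,
so that $\tr(\Gamma^{-1}\Im\widetilde r)=2\Re\tr(G\widetilde r)$. From the
Riccati equations and (\ref{Gam}),
\begin{gather*}
(\ln|\det(M-\widetilde m)|^2)'=-2\Re\tr(M+\widetilde m+R\widetilde r),\\
(\ln\det\Im M)'=-2\Re\tr M,\qquad
(\ln\det\Gamma)'=-2\Re\tr(\widetilde m+G\widetilde r).
\end{gather*}
This leads to the trace formula
\begin{equation}
Z(0)=Z(N)-2\Re\Phi(\lambda),\qquad
Z=\ln\frac{|\det(M-\widetilde m)|^2}{\det\Im M\,\det\Gamma}. \label{tf}
\end{equation}
Here $Z(N)\le C$. The matrix $MR=I+\widetilde mR$ is bounded, so
$|\det M|\le C|\det(M-\widetilde m)|$. Since
$\det\Im F_N=|\det M(0)|^{-2}\det\Im M(0)$, we conclude that
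\[
\ln\det h_N(\lambda)\ge-Z(0)-C\ge2\Re\Phi(\lambda)-C .
\]
Let $q(z)=(z-\lambda_1)(\lambda_2-z)$. On the upper semicircle
$|q|=(\lambda_2-\lambda_1)\Im z$. By Cauchy's theorem and (\ref{Phi}), the
integral of $q\Phi$ over the diameter is bounded. Thus
\begin{equation}
\int_{\lambda_1}^{\lambda_2}q\ln\det h_N\,d\lambda\ge-C . \label{ent}
\end{equation}

It remains to let $N\to\infty$. For any matrix $P>0$ we have
$\ln\det h_N\le\tr(Ph_N)-\ln\det P$. So (\ref{ent}) implies
\[
\int_{\lambda_1}^{\lambda_2}q\tr\big(P\mu(d\lambda)\big)
-\int_{\lambda_1}^{\lambda_2}q\ln\det P\,d\lambda\ge-C
\]
for all continuous $P(\lambda)\ge I$. By bounded approximation a.e. with
respect to $d\lambda+\tr\mu$, this holds for all bounded Borel $P\ge I$. Take
$P=I$ on a Lebesgue null set which carries the singular part of $\mu$, and
$P=I+(h+\varepsilon)^{-1}$ elsewhere. The first integral is then bounded
uniformly in $\varepsilon>0$, and $-\ln\det P\le\ln\det(h+\varepsilon)$ a.e.
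Letting $\varepsilon\to0$, we get $\int q\ln\det h\,d\lambda>-\infty$. Together
with $\ln\det h\le\tr h$, this proves the theorem. \eop

\textbf{4. Operators with smooth potentials.} In this section $w(x)$,
$x\in\mathbb R$, is a Hermitian matrix which is bounded together with all its
derivatives, and for some $\rho,\tau_1>0$
\begin{equation}
\|w(x)\|\le\rho,\qquad
\Big(\int_{|\xi|>\delta}(1+\xi^2)|\widehat w|^2d\xi\Big)^{1/2}
\le Ce^{\tau_1/\delta}\quad\text{for all }\delta>0 . \label{w}
\end{equation}
We begin with the equation that will be solved on vertical rays.

\begin{lemma}
\label{dtn} Let $V(t)$, $t\ge0$, be a continuous matrix with $\|V\|\le C_0$ and
$\Re V\ge\varepsilon>0$. Then the problem $U''=VU$, $U(0)=I$ has a unique
solution $U\in H^1(\mathbb R_+)$. Let $U_*$ be the solution which corresponds
to $V^*$, and put $K[V]=-U'(0)$. The following holds, with constants which
depend only on $C_0,\varepsilon,n$.

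(a) $\|K\|\le C$ and $\Re K\ge c>0$.

(b) $K$ is a holomorphic function of $V$ with respect to the supremum norm, and
its differential is $dK=\int_0^\infty U_*^*\,dV\,U\,dt$.

(c) If $\Re V(t)\ge\kappa^2(t)+\varepsilon$ with a continuous $\kappa\ge0$,
then
\[
\|U(t)\|+\|U_*(t)\|\le Ce^{-\int_0^t\kappa(s)\,ds}.
\]
\end{lemma}

\textbf{Proof.} The form $\int[(\psi',\varphi')+(V\psi,\varphi)]dt$ is bounded
and coercive on $H^1(\mathbb R_+)$. The Lax--Milgram theorem gives existence,
uniqueness, the bound $\|U\|_{H^1}\le C$, and continuous dependence of
$U\in H^1$ on $V$. The equation then gives $\|U\|_{H^2}\le C$, so
$\|K\|\le C$.

Let $\psi=Ue$ for a vector $e$, and let $\phi$ be a bounded real Lipschitz
function with $\phi(0)=0$. Multiply the equation by $e^{2\phi}\psi$ and
integrate. This gives Agmon's identity \cite{ag}:
\[
\Re(Ke,e)=\int_0^\infty\Big[|(e^\phi\psi)'|^2
+\big((\Re V-\phi'^2)e^\phi\psi,e^\phi\psi\big)\Big]dt .
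\]
Recall that the $H^1$ norm dominates the supremum norm. The choice $\phi=0$
gives $\Re K\ge c$. The choice $\phi(s)=\int_0^{\min(s,t)}\kappa$ gives (c) for
$U$, and the same argument applies to $U_*$.

By Green's formula,
$K[V_1]-K[V^*]^*=\int U_*^*(V_1-V)U_1\,dt$, where $U_1$ corresponds to $V_1$.
Taking $V_1=V$ shows that $K[V^*]^*=K[V]$, and (b) follows. \eop

Next we extend $w$ to the upper half plane.

\begin{lemma}
\label{ext} Let $Y>0$, $\Lambda>\rho\cosh Y$ and $\theta=\tau_1/Y$. There is a
matrix $W(x,y)$, $y\ge0$, bounded together with all its derivatives, such that
$W(x,0)=w(x)$ and:

(a) $\Re W\le\Lambda-\kappa_0^2$ for some $\kappa_0>0$;

(b) the matrix $g=(\partial_x+i\partial_y)W$ satisfies
$\|g(\cdot,y)\|_2\le Ce^{\theta y}$;

(c) for $0<t\le y$ we have $\Re W(x,t)\le\rho\cosh(Yt/y)+e_{t,y}(x)$, where
$e_{t,y}\ge0$ and $\|e_{t,y}\|_2\le Ce^{\theta y}$.
\end{lemma}

\textbf{Proof.} We use a device from the theory of Bernstein's inequality
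\cite{bo}. For $s>0$ and $|\xi|\le1$,
\begin{equation}
\cosh s\xi=\sum_{k\in\mathbb Z}c_k(s)e^{i\pi k\xi},\quad
c_k(s)=\frac{(-1)^ks\sinh s}{s^2+\pi^2k^2},\quad
\sum_k|c_k(s)|=\cosh s . \label{cosh}
\end{equation}
The last equality is the first one at $\xi=1$.

Choose $Y_1>Y$ with $\rho\cosh Y_1<\Lambda$. Let $f^0$ be the $2Y_1$-periodic
function equal to $\cosh t$ on $[-Y_1,Y_1]$, and let $f^1$ be a symmetric
partial sum of its Fourier series. Let $\zeta$ be a smooth, real, even,
$2Y_1$-periodic function, equal to $1$ on $[-Y,Y]$ and to $0$ near $\pm Y_1$.
The formula $f=\zeta e^{-t}+(1-\zeta)f^1$, $|t|\le Y_1$, defines a smooth real
periodic function
\[
f(t)=\sum_kf_ke^{i\pi kt/Y_1},\qquad f(t)=e^{-t}\ \text{ for }|t|\le Y .
\]
Its even part equals $f^0+(1-\zeta)(f^1-f^0)$ and has the Fourier coefficients
$\Re f_k$. Absolutely convergent Fourier series form a Banach algebra. So by
(\ref{cosh}) we can take the partial sum $f^1$ so long that
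$\rho\sum|\Re f_k|<\Lambda$. Put
\[
W(x,y)=\sum_kf_k\,w(x+\pi ky/Y_1).
\]
The $f_k$ decrease rapidly, so $W$ has bounded derivatives, and $W(x,0)=w(x)$.
Since $w$ is Hermitian, $\Re W$ is given by the same sum with the coefficients
$\Re f_k$. This proves (a).

The matrix $g(\cdot,y)$ is the convolution of $w'$ with a measure of bounded
variation whose symbol is $(f+f')(y\xi)$. The symbol vanishes for
$|\xi|\le Y/y$. So (b) follows from (\ref{w}) and Plancherel's theorem.

To prove (c), put $\delta=Y/y$ and compare $\Re W(\cdot,t)$ with
\[
\sum_kc_k(\delta t)\,w(x+\pi k/\delta).
\]
By (\ref{cosh}), the norm of this sum is at most $\rho\cosh\delta t$. Both
matrices are convolutions of $w$ with measures of variation at most
$\Lambda/\rho$, and both symbols equal $\cosh t\xi$ for $|\xi|\le\delta$. By
(\ref{w}), the $L^2$ norm of their difference is at most $Ce^{\theta y}$. We
take the pointwise norm of the difference as $e_{t,y}$. \eop

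\begin{theorem}
\label{smooth} Let (\ref{w}) hold, and let $L\le0$ be a constant Hermitian
matrix. If $\lambda_2>\lambda_1>\rho$ and $S(\lambda_1,\rho)>\tau_1$, then the
potential $L+w$ has an approximate Weyl function in the disc $D$ with the
diameter $[\lambda_1,\lambda_2]$.
\end{theorem}

\textbf{Proof.} Choose $\varepsilon>0$ and $Y>0$ such that, with
$\Lambda=\lambda_1-\varepsilon$,
\begin{equation}
\rho\cosh Y<\Lambda,\qquad
2\alpha:=\frac2Y\int_0^Y(\Lambda-\rho\cosh t)^{1/2}dt>\frac{\tau_1}Y=\theta .
\label{al}
\end{equation}
Take $W$ from Lemma \ref{ext}. Define $\kappa(x,y)\ge\kappa_0$ by requiring
$\kappa^2$ to be the smallest eigenvalue of $\Lambda-\Re W(x,y)$. For $z\in D$
we have $\Re(z-L-W)\ge\kappa^2+\varepsilon$. So we can put
\[
K(x,y,z)=K[z-L-W(x,y+\cdot)],\qquad m(x,z)=iK(x,0,z).
\]
By Lemma \ref{dtn}, $K$ is smooth in $(x,y)$ and analytic in $z$, $m$ is
bounded, and $\Im m\ge c$. Only the residual has to be estimated.

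Let $U,U_*$ correspond to $V=z-L-W(x,\cdot)$. Uniqueness in Lemma \ref{dtn}
implies $U'(y)=-K(x,y,z)U(y)$. Differentiating at $y=0$, we get
$z-L-w=K^2-\partial_yK$. Hence, by Lemma \ref{dtn}(b),
\[
r=m'+m^2+z-L-w=i(\partial_x+i\partial_y)K\big|_{y=0}
=-i\int_0^\infty U_*^*(y)\,g(x,y)\,U(y)\,dy .
\]
Lemma \ref{dtn}(c) now gives
\begin{equation}
|r(x,z)|\le C\int_0^\infty e^{-2\phi(x,y)}|g(x,y)|\,dy,\qquad
\phi(x,y)=\int_0^y\kappa(x,t)\,dt . \label{r}
\end{equation}

The function $\phi$ is rarely much smaller than $\alpha y$. Indeed, since
$\Lambda-\rho\cosh Y>0$, Lemma \ref{ext}(c) implies
\[
\kappa(x,t)\ge\big(\Lambda-\rho\cosh(Yt/y)\big)^{1/2}-Ce_{t,y}(x),
\qquad0<t\le y .
\]
Integration in $t$ gives $\phi(x,y)\ge\alpha y-d_y(x)$, where
$\|d_y\|_2\le Cye^{\theta y}$. By Chebyshev's inequality, the indicators of the
sets $B_j=\{x:\phi(x,j)<\alpha j-1\}$, $j=1,2,\dots$, satisfy
\begin{equation}
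\|1_{B_j}\|_2\le Cje^{\theta j}. \label{B}
\end{equation}
Let $j(x)$ be the least $j$ with $x\in B_j$, and $j(x)=\infty$ if there is
none. Since $\partial_y\phi\ge\kappa_0$,
\begin{align*}
\phi(x,y)&\ge\alpha y-\alpha-1&&\text{for }y\le j(x),\\
\phi(x,y)&\ge\alpha j(x)-\alpha-1+\kappa_0(y-j(x))&&\text{for }y>j(x).
\end{align*}
Split the integral in (\ref{r}) at $y=j(x)$, and use the boundedness of $g$ in
the second part. We obtain
\[
|r(x,z)|\le C\int_0^\infty e^{-2\alpha y}|g(x,y)|\,dy
+C\sum_{j\ge1}e^{-2\alpha j}1_{B_j}(x).
\]
By Lemma \ref{ext}(b) and (\ref{B}),
\[
\|r(\cdot,z)\|_2\le C\int_0^\infty e^{(\theta-2\alpha)y}dy
+C\sum_{j\ge1}je^{(\theta-2\alpha)j},\qquad z\in D .
\]
The right-hand side is finite by (\ref{al}). \eop

\textbf{5. Periodic potentials. Narrow gaps.} In this section $n=1$, the
numbers $\lambda_0>\rho>0$ are fixed, and $S_0=S(\lambda_0,\rho)$. Let
$H_\omega=-d^2/dx^2+\rho\cos\omega x$ on the whole axis. The asymptotics of its
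gaps as $\omega\to0$ is classical \cite{dy}, \cite{wk}. We need only a rough
lower bound, and we give a direct proof.

\begin{lemma}
\label{gap} For any $\varepsilon>0$ and all small $\omega$ there is a real
number $\lambda_\omega=\lambda_0+O(\sqrt\omega)$ whose distance from the
spectrum of $H_\omega$ is at least $e^{-(S_0+\varepsilon)/\omega}$.
\end{lemma}

\textbf{Proof.} The test function
$\varphi(\sqrt\omega x)\exp(ix\sqrt{\lambda_0-\rho})$, with
$\varphi\in C_0^\infty(-1,1)$, shows that the $2\pi/\omega$-periodic problem
has an eigenvalue $\lambda_0+O(\sqrt\omega)$. It is not the lowest one, which
is nonpositive. By the theory of Hill's equation with an even potential
\cite{mw}, it is an end of a (possibly collapsed) gap whose ends
$\lambda^e,\lambda^o$ correspond to an even and an odd periodic eigenfunction.
We may assume that $|\lambda^e-\lambda^o|\le\sqrt\omega$, since otherwise there
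is nothing to prove.

The Fourier coefficients $u^e_k=u^e_{-k}$ and $u^o_k=-u^o_{-k}$ of these
eigenfunctions solve
\begin{equation}
\omega^2k^2u_k+\tfrac\rho2(u_{k+1}+u_{k-1})=\lambda u_k \label{rec}
\end{equation}
with $\lambda=\lambda^e$ and $\lambda=\lambda^o$. Normalize them by
$u^e_0=u^o_1=1$; then they are real. Summation by parts gives
\begin{equation}
(\lambda^e-\lambda^o)\sum_{k\ge1}u^e_ku^o_k=\rho/2 . \label{wr}
\end{equation}

The one-step transfer matrix of (\ref{rec}) is $A(\omega k)+O(\sqrt\omega)$,
where
\[
A(p)=\begin{pmatrix}2(\lambda_0-p^2)/\rho&-1\\1&0\end{pmatrix}.
\]
The logarithm $s(p)\ge0$ of the spectral radius of $A(p)$ is given by
$\cosh s=\max(1,|\lambda_0-p^2|/\rho)$. Its integral over
$(0,\sqrt{\lambda_0+\rho})$ is the area of the region
$\{p,t>0:p^2+\rho\cosh t<\lambda_0\}$, which equals $S_0/2$. Also,
$N^{-1}\ln\|A(p)^N\|\to s(p)$ boundedly on bounded intervals. So we can fix
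$P>\sqrt{\lambda_0+\rho}$ and $N$ such that
\[
\frac1N\int_0^P\ln\|A(p)^N\|\,dp<\frac{S_0}2+\frac\varepsilon4 .
\]
The integrand is nonnegative, since $\det A=1$. Group the transfer matrices
into blocks of $N$ factors. The sum of the logarithms of the norms of the
blocks, multiplied by $\omega$, is a Riemann sum for the left-hand side, up to
$o(1)$. Hence, for small $\omega$, both sequences satisfy
\[
|u_k|\le e^{(S_0/2+\varepsilon/4)/\omega},\qquad|k|\le P/\omega .
\]
Further, (\ref{rec}) implies $\sum(\omega^2k^2-\lambda-\rho)u_k^2\le0$. Since
$P^2>\lambda_0+\rho$, this gives
$\sum_ku_k^2\le C\sum_{|k|\le P/\omega}u_k^2$. Now (\ref{wr}) yields
$|\lambda^e-\lambda^o|\ge c\,\omega e^{-(S_0+\varepsilon/2)/\omega}$, and the
middle of the gap can be taken as $\lambda_\omega$. \eop

\begin{lemma}
\label{block} Let $0<\eta<1$. For all small $\omega$ there is a real compactly
supported Lipschitz potential $u$ with the following properties.

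(a) $|u|\le\rho+2\eta$, $|u'|\le1$, and $u$ takes the values $\pm\rho$.

(b) $\|u\|_2\le e^{(S_0+\eta)/\omega}$, and $E_\delta(u)\le\omega/\eta$ for
$\delta\ge(1+\eta)\omega$.

(c) There are intervals $[x_j,x_j']$, $1\le j\le J$, in the support of $u$ such
that
\[
\max_j\|T(x_j,x_j';\lambda)\|\ge J/\omega\qquad\text{whenever }
|\lambda-\lambda_0|\le\eta .
\]
\end{lemma}

\textbf{Proof.} Put $\gamma=\frac12e^{-(S_0+\eta/2)/\omega}$, and take
$\lambda_\omega$ from Lemma \ref{gap} with $\varepsilon=\eta/2$. Let
$|\lambda-\lambda_\omega|\le\gamma$, so that $\lambda$ is at distance at least
$\gamma$ from the spectrum of $H_\omega$. There is a Floquet solution
$e^{\nu x}\varphi(x)$, where $\nu>0$ and $\varphi$ is real and
$4\pi/\omega$-periodic. Then
$(H_\omega-\lambda)\varphi=2\nu\varphi'+\nu^2\varphi$. The spectrum of the
$4\pi/\omega$-periodic problem is contained in that of $H_\omega$. So, with
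$L^2$ norms over a period,
\[
\gamma\|\varphi\|\le2\nu\|\varphi'\|+\nu^2\|\varphi\|,\qquad
\|\varphi'\|^2\le(\lambda+\rho+\nu^2)\|\varphi\|^2 .
\]
Hence $\nu\ge c\gamma$ with $c>0$ independent of $\omega$. Fix a multiple $l$
of $4\pi/\omega$ between $\gamma^{-1}\omega^{-2}$ and
$2\gamma^{-1}\omega^{-2}$. For these $\lambda$, the transfer matrix of
$H_\omega$ over any interval of length $l$ has norm at least
$e^{\nu l}\ge e^{c/\omega^2}$.

Let $s_1<\dots<s_J$ be all the multiples of $\gamma$ in $[-2\eta,2\eta]$, so
that $J\le5/\gamma$. Put $[x_j,x_j']=[(2j-1)l,2jl]$ and
\[
u(x)=A(x)\cos\omega x+s(x).
\]
Here $A=\rho$ and $s=s_j$ on $[x_j,x_j']$, both functions vanish outside
$(0,(2J+1)l)$, and both are continuous and are linear on the remaining
intervals of length $l$. Property (a) is clear for small $\omega$.

If $|\lambda-\lambda_0|\le\eta$ and $\omega$ is small, then
$|\lambda-s_j-\lambda_\omega|\le\gamma$ for some $j$. For this $j$ we have
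$\|T(x_j,x_j';\lambda)\|\ge e^{c/\omega^2}\ge J/\omega$, which is (c).

The support of $u$ has length at most $C(\gamma\omega)^{-2}$, and the first
estimate in (b) follows. Finally,
$\|A'\|_2^2+\|s'\|_2^2\le C/l\le C\gamma\omega^2$. Since
$\widehat u(\xi)=\frac12\widehat A(\xi-\omega)+\frac12\widehat A(\xi+\omega)
+\widehat s(\xi)$, for $\delta\ge(1+\eta)\omega$ and small $\omega$ we get
\[
E_\delta(u)\le(\eta\omega)^{-1}\big(\|A'\|_2+\|s'\|_2\big)\le\omega/\eta .
\]
\eop

\textbf{6. The exact threshold.} We can now state and prove the main theorem.

\begin{theorem}
\label{main} Let the Hermitian matrix potential $v$ satisfy (\ref{bir}), let
$\tau(v)<\infty$, and let $\lambda_*$ be given by (\ref{star}). Then
\[
[\lambda_*,\infty)\subset\Sigma_n\subset[b,\infty),
\]
and $\ln\det h$ is locally integrable on $(\lambda_*,\infty)$. In particular,
$\Sigma_n=[b,\infty)$ if $\tau(v)=0$. If $v_{av}(x)$ has a limit as
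$x\to\infty$, then the same conclusions hold with $b$ in place of $\lambda_*$.
\end{theorem}

\textbf{Proof.} The second inclusion is Lemma \ref{upper}. Let $L$ be a
constant Hermitian matrix with largest eigenvalue $\lambda_L$, and let
$\rho_0=\limsup_{x\to\infty}\|v_{av}(x)-L\|$. We shall show that $\ln\det h$ is
locally integrable on $(\lambda_1,\infty)$ if
\begin{equation}
\lambda_1-\lambda_L>\rho_0,\qquad S(\lambda_1-\lambda_L,\rho_0)>\tau(v).
\label{cond}
\end{equation}
This is enough. For the general statement take $L=(a+b)/2$, so that
$\rho_0=(b-a)/2$. For the last statement take $L=\lim v_{av}$, so that
$\rho_0=0$ and $\lambda_L=b$.

By monotone convergence, (\ref{cond}) remains true if $\rho_0$ and $\tau(v)$
are replaced by slightly larger numbers $\rho$ and $\tau_1$. Write
$v=v_1+\sigma'$ as in Lemma \ref{split}. Put $w=\zeta\,(v_1-L)$, where $\zeta$
is smooth, $0\le\zeta\le1$, $\zeta=0$ for $x<x_0$ and $\zeta=1$ for $x>x_0+1$.
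If $x_0$ is large, then $\|w\|\le\rho$. Since $(w-v_1)'$ is a Schwartz function
and $\widehat v_1$ has compact support,
\[
\Big(\int_{|\xi|>\delta}(1+\xi^2)|\widehat w|^2d\xi\Big)^{1/2}
\le C\big(E_\delta(v)+\delta^{-1/2}\big)\le Ce^{\tau_1/\delta}.
\]
So (\ref{w}) holds. Apply Theorem \ref{smooth} to $L-\lambda_L$, with the
energy shifted by $\lambda_L$. For any $\lambda_2>\lambda_1$ we obtain an
approximate Weyl function $m_0$ for the potential $L+w$ in the disc with the
diameter $[\lambda_1,\lambda_2]$. Let $r_0$ be its residual.

On the half axis $v=L+w+v_2+\sigma'$, where $v_2=(1-\zeta)(v_1-L)$ is
continuous and vanishes for large $x$. The matrix $m=m_0+\sigma$ is bounded,
$\Im m=\Im m_0$, and
\[
m'+m^2+z-v=r_0+m_0\sigma+\sigma m_0+\sigma^2-v_2 .
\]
The right-hand side is bounded in $L^2(\mathbb R_+)$ uniformly in $z$, because
$\sigma\in L^2\cap L^\infty$. Thus $m$ is an approximate Weyl function for $v$,
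and Theorem \ref{trace} applies. \eop

\textbf{Remarks.} 1). If $v$ is uniformly continuous for large $x$, then
$v_{av}$ can be replaced by $v$ in the definition of $a$ and $b$. Indeed,
$\sigma'=v-v_1$ is then uniformly continuous for large $x$, and $\sigma\in L^2$
forces $\sigma'\to0$.

2). If (\ref{bir}) holds and $v^{(p)}\in L^1+L^2$ on the half axis for some
$p\ge0$, then $E_\delta$ grows at most like a power of $1/\delta$. (Cut $v$ off
smoothly near $x=0$; the removed part belongs to $L^1$.) So $\tau=0$. Condition
(\ref{jp}) implies, in addition, that $\int_x^{x+1}\|v\|\,dt\to0$. Thus the
theorem of \cite{mv} is the case $a=b=\tau=0$. If $v$ is bounded and
$v^{(p)}\in L^2$ for some $p\ge1$, then $v$ is uniformly continuous. In this
case $\Sigma_n=[b,\infty)$, where $b$ is the upper limit of the largest
eigenvalue of $v(x)$.

3). Theorem \ref{main} covers potentials which have no derivative in any $L^q$,
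$q<\infty$. For example, $\tau\le k/2$ for $v=\cos\vartheta(x)$,
$\vartheta=kx/\ln(x+2)$, $k>0$. To see this, take a Schwartz kernel whose
symbol is supported in $[-1,1]$ and equals $1$ on
$[-1+\varepsilon,1-\varepsilon]$, and let $\chi_\delta$ be its dilation, as in
Lemma \ref{split}. For $x>X=e^{k/((1-\varepsilon)\delta)}$ we have
$0<\vartheta'\le(1-\varepsilon)\delta$ and $\vartheta''=O(1/x)$. Taylor's
formula for $\vartheta$ gives $v-\chi_\delta*v=O(\delta^{-2}|x|^{-1})$ for
$|x|>X$. Hence $E_\delta\le\|v-\chi_\delta*v\|_2\le C\sqrt X+C\delta^{-2}$.

\medskip
The last theorem shows that neither $\lambda_*$ nor the condition $\tau<\infty$
can be improved.

\begin{theorem}
\label{sharp} Let $n\ge1$.

(i) For any $a<b$ and $0<\tau_0<\infty$ there is a bounded Lipschitz potential
with these values of $a,b$ and with $\tau(v)=\tau_0$, such that
$\Sigma_n=[\lambda_*,\infty)$ and $H$ has no a.c. spectrum, of any
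multiplicity, below $\lambda_*$.

(ii) Let $g(\delta)\to\infty$ as $\delta\to0$. There is a Lipschitz potential
such that $v(x)\to0$ as $x\to\infty$, $E_\delta(v)\le e^{g(\delta)/\delta}$ for
all small $\delta$, and $H$ has no a.c. spectrum.
\end{theorem}

\textbf{Proof.} We construct scalar potentials; for $n>1$ they are multiplied
by $I$. In case (i) we may assume that $b=-a=\rho$, since adding a constant on
the half axis changes $E_\delta$ by $O(\delta^{-1/2})$. Put
$\Omega=(\rho,\lambda_*)$ in case (i), where $S(\lambda_*,\rho)=\tau_0$, and
$\Omega=(0,\infty)$ in case (ii).

Choose $\lambda_i\in\Omega$ and $\eta_i\in(0,1)$, $i\ge1$, with $\eta_i\to0$,
so that each point of $\Omega$ belongs to infinitely many intervals
$\Delta_i=[\lambda_i-\eta_i,\lambda_i+\eta_i]$. Put $\rho_i=\rho$ in case (i),
and $\rho_i=\min(\eta_i,\lambda_i/2)$ in case (ii). Let
$S_i=S(\lambda_i,\rho_i)$. Take the potential $u_i$ from Lemma \ref{block} with
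the parameters $\lambda_i,\rho_i,\eta_i$ and with a frequency
$\omega_i\le2^{-i}\eta_i$. In case (ii) we also take $\omega_i$ so small that
$g\ge2S_i+3$ on $(0,2\omega_i)$. Let $v$ be the sum of translates of the $u_i$
with disjoint supports, placed one after another on the positive half axis.
Then $\limsup v=\rho=-\liminf v$ in case (i), and $v\to0$ in case (ii).

The seminorm $E_\delta$ is translation invariant and lower semicontinuous with
respect to convergence of distributions. So Lemma \ref{block}(b) gives
\begin{equation}
E_\delta(v)\le\sum_iE_\delta(u_i)\le1+\sum_{i:\ (1+\eta_i)\omega_i>\delta}
e^{(S_i+\eta_i)/\omega_i}. \label{sum}
\end{equation}
For $\delta<1$ the last sum has at most $\log_2(2/\delta)$ terms, and each of
them is at most $e^{(S_i+\eta_i)(1+\eta_i)/\delta}$. In case (i),
$S_i\le\tau_0$, $\eta_i\to0$, and any fixed number of terms in (\ref{sum})
contribute $O(1)$. Hence $\tau(v)\le\tau_0$. In case (ii), each term is at most
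$e^{(g(\delta)-1)/\delta}$. Hence $\sqrt n\,E_\delta(v)\le e^{g(\delta)/\delta}$
for small $\delta$.

Let $\Delta\subset\Omega$ be a bounded interval, and let $\beta$ be the
function from Lemma \ref{LS}. Add the estimates of that lemma for the $J$
intervals which Lemma \ref{block}(c) provides in the $i$-th block. This gives
\[
\int_{\Sigma_1\cap\Delta\cap\Delta_i}\beta\,d\lambda\le\omega_i .
\]
For any $i_0$ the intervals $\Delta_i$, $i\ge i_0$, cover $\Delta$. Therefore
$\int_{\Sigma_1\cap\Delta}\beta\,d\lambda\le\sum_{i\ge i_0}\omega_i\to0$ as
$i_0\to\infty$, and there is no a.c. spectrum in $\Omega$. By Lemma
\ref{upper}, there is none to the left of $\Omega$. This proves (ii).

In case (i), Theorem \ref{main} gives $[\lambda_*,\infty)\subset\Sigma_1$. If
$\tau(v)$ were smaller than $\tau_0$, the same theorem would give a.c. spectrum
in $\Omega$. So $\tau(v)=\tau_0$, and (i) is proved. \eop

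\begin{thebibliography}{99}

\bibitem{ag} S. Agmon, \textit{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.

\bibitem{bo} R. P. Boas, \textit{Entire Functions}, Academic Press, 1954.

\bibitem{ck} M. Christ, A. Kiselev, WKB and spectral analysis of
one-dimensional Schr\"odinger operators with slowly varying potentials, Comm.
Math. Phys. 218 (2001), 245--262.

\bibitem{cg} S. Clark, F. Gesztesy, Weyl--Titchmarsh $M$-function asymptotics
for matrix-valued Schr\"odinger operators, Proc. London Math. Soc. 82 (2001),
701--724.

\bibitem{dk} P. Deift, R. Killip, On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials, Comm.
Math. Phys. 203 (1999), 341--347.

\bibitem{d1} S. A. Denisov, On the existence of the absolutely continuous
component for the measure associated with some orthogonal systems, Comm. Math.
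Phys. 226 (2002), 205--220.

\bibitem{d2} S. A. Denisov, On a conjecture by Y. Last, J. Approx. Theory 158
(2009), 194--213.

\bibitem{dy} A. M. Dykhne, Quasiclassical particles in a one-dimensional
periodic potential, Soviet Phys. JETP 13 (1961), 999--1001.

\bibitem{dyn} E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60
(1993), 45--70.

\bibitem{hs} D. B. Hinton, J. K. Shaw, On Titchmarsh--Weyl
$M(\lambda)$-functions for linear Hamiltonian systems, J. Differential
Equations 40 (1981), 316--342.

\bibitem{k} R. Killip, Perturbations of one-dimensional Schr\"odinger operators
preserving the absolutely continuous spectrum, Int. Math. Res. Not. 2002,
no.~38, 2029--2061.

\bibitem{ks} R. Killip, B. Simon, Sum rules for Jacobi matrices and their
applications to spectral theory, Ann. of Math. 158 (2003), 253--321.

\bibitem{l} Y. Last, Destruction of absolutely continuous spectrum by
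perturbation potentials of bounded variation, Comm. Math. Phys. 274 (2007),
243--252.

\bibitem{ll} Y. Last, M. Lukic, $\ell^2$ bounded variation and absolutely
continuous spectrum of Jacobi matrices, arXiv:1702.05245.

\bibitem{ls} Y. Last, B. Simon, Eigenfunctions, transfer matrices, and
absolutely continuous spectrum of one-dimensional Schr\"odinger operators,
Invent. Math. 135 (1999), 329--367.

\bibitem{mw} W. Magnus, S. Winkler, \textit{Hill's Equation}, Interscience,
1966.

\bibitem{mnv} S. Molchanov, M. Novitskii, B. Vainberg, First KdV integrals and
absolutely continuous spectrum for 1-D Schr\"odinger operator, Comm. Math.
Phys. 216 (2001), 195--213.

\bibitem{mv} S. Molchanov, B. Vainberg, Schr\"odinger operators with matrix
potentials. Transition from the absolutely continuous to the singular spectrum,
arXiv:math-ph/0308012.

\bibitem{wk} M. I. Weinstein, J. B. Keller, Asymptotic behavior of stability
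regions for Hill's equation, SIAM J. Appl. Math. 47 (1987), 941--958.

\end{thebibliography}

\end{document}
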